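# A short proof of the Popov–Topalov theorem on isospectral Robin deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov and Topalov proved that a continuous, weakly isospectral deformation of a Robin boundary condition preserves a weighted average of the Robin function over every Diophantine Kronecker torus of the billiard map. We give a short, self-contained proof, under a slightly weaker smoothness assumption. It uses one explicit family of Gaussian beams, integration by parts, and one transport equation.

## 1. The theorem

Let $(X,g)$ be a smooth compact Riemannian manifold of dimension $n=r+1\ge2$, with boundary $\Gamma$ and inward unit normal $\nu$. For a real function $K$ on $\Gamma$, let $\Delta_K$ be the operator $\Delta=-\operatorname{div}\nabla$ with boundary condition $\partial_\nu u=Ku$. We write $C^p$ for the Hölder spaces.

For $\rho=(q,\xi)\in T^*\Gamma$ with $|\xi|<1$, put $\pi_\Gamma\rho=q$ and $\sin\theta(\rho)=\sqrt{1-|\xi|^2}$. The *chord* $\gamma_\rho$ is the geodesic that leaves $q$ with velocity $\xi^\sharp+\nu\sin\theta$, followed until its first return to $\Gamma$, at time $T(\rho)$. When this return is transversal, the billiard map is defined: $B\rho$ consists of the endpoint and the tangential part of the final velocity.

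We make two assumptions.

**(T) Torus.** For some $m\ge1$, the map $B^m$ is defined on a smoothly embedded torus $\Lambda$ and preserves it. In a smooth coordinate $\varphi\in\mathbb R^r/2\pi\mathbb Z^r$ it acts by $\varphi\mapsto\varphi-2\pi\omega$, where, for some $\kappa,\tau>0$,
$$\operatorname{dist}(k\cdot\omega,\mathbb Z)\ge\kappa|k|^{-\tau}\qquad(0\ne k\in\mathbb Z^r).$$

**(S) Weak isospectrality.** The path $[0,1]\ni t\mapsto K_t\in C^\ell(\Gamma,\mathbb R)$ is continuous. Above some fixed energy, the spectra of all $\Delta_{K_t}$ lie in one union of intervals $[a_k,b_k]\subset(0,\infty)$ such that, for some $c,d>0$,
$$a_k\to\infty,\qquad b_k-a_k\to0,\qquad a_{k+1}-b_k\ge c\,b_k^{-d}.$$

Let $\Lambda_j=B^j\Lambda$, and let $\mu_j$ be the image of $(2\pi)^{-r}d\varphi$ under $B^j$. Set
$$\mathcal R(K)=\sum_{j=0}^{m-1}\int_{\Lambda_j}\frac{K\circ\pi_\Gamma}{\sin\theta}\,d\mu_j,\qquad \bar T=\sum_{j=0}^{m-1}\int_{\Lambda_j}T\,d\mu_j .$$

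**Theorem 1.** *Assume (T) and (S). Let $M=\lfloor2d\rfloor+1$ and*
$$\ell>M(\tau+2)+n+2.\tag{1}$$
*Then $\mathcal R(K_t)$ does not depend on $t$.*

### Previous results

Guillemin and Melrose [GM] obtained invariants of this kind from the wave trace, for families of periodic orbits satisfying a non-coincidence condition. Popov and Topalov [PT1, Theorem 1.1] proved Theorem 1 for $d>1/2$, $\tau>n-1$ and
$$\ell>M(\tau+2)+2n+(n-1)/2 .$$
This condition is stronger than (1) for every $n\ge2$, so Theorem 1 contains their theorem.

Theirs is the only proof I know. It reduces the problem to a monodromy operator on $\Gamma$ and puts the billiard map in Birkhoff normal form. It then quantizes the normalizing map, constructs a quantum normal form in a symbol calculus of finite smoothness, and solves Bohr–Sommerfeld equations. The sequel [PT2], on deformations of the metric, also rests on classical and quantum normal forms.

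### What is new

The new part is a direct proof of the following proposition. It uses no pseudodifferential or Fourier integral operators, no normal forms and no Maslov indices.

**Proposition 2.** *Assume (T), and let the integer $M\ge1$ and the number $\ell$ satisfy (1). For each $\lambda\ge1$ there is a continuous function $E_\lambda:C^\ell(\Gamma,\mathbb R)\to\mathbb C$ such that, as $\lambda\to\infty$ and uniformly for $K$ in bounded sets,*
$$E_\lambda(0)=\lambda^2+O(\lambda),\qquad E_\lambda(K)=E_\lambda(0)+\frac{4\mathcal R(K)}{\bar T}+O(\lambda^{-1}),\tag{2}$$
$$\operatorname{dist}\big(E_\lambda(K),\operatorname{Spec}\Delta_K\big)=O(\lambda^{-M}).\tag{3}$$

We place a Gaussian beam along each chord, with an explicit phase that matches exactly at reflections. A single beam is a poor approximate solution. After we integrate over the torus, however, integration by parts moves every error onto the chords, where a transport equation removes it.

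Several ideas are borrowed. Superpositions of Gaussians were used as quasimodes by Davis and Heller [DH] and by Paul and Uribe [PU]. Passing through caustics with a freely chosen complex phase, and reducing amplitudes by integration by parts, follows Laptev, Safarov and Vassiliev [LSV, SV]. The small divisor estimate in Lemma 3 is Rüssmann's [R]. Lemma 6 is the usual almost orthogonality of beams; see [LRT]. Everything we need from these sources is proved below, as is the following deduction, which is due to Popov and Topalov.

**Proof of Theorem 1 from Proposition 2.** For large $\lambda$, the set
$$\mathcal J=\{\operatorname{Re}E_\lambda(K_t):0\le t\le1\}$$
is an interval in $[\lambda^2/2,2\lambda^2]$. By (3), all its points are within $C\lambda^{-M}$ of $\bigcup[a_k,b_k]$. It cannot contain the midpoint of a gap $(b_k,a_{k+1})$, because that gap would have length at least $c(2\lambda^2)^{-d}$, and $M>2d$.

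So $\mathcal J$ lies within $C\lambda^{-M}$ of a single $[a_k,b_k]$, where $k\to\infty$ with $\lambda$. Its length therefore tends to $0$, and (2) gives $\mathcal R(K_t)=\mathcal R(K_0)$. ∎

The rest of the paper proves Proposition 2. Constants $C,c>0$ never depend on $\lambda$, and "bounded" always means uniformly in $\lambda$. Fix $\tau'>\tau$ with $\ell-M(\tau'+2)\ge n+2$.

## 2. Chords and the transport equation

We may assume that $\Lambda_0,\dots,\Lambda_{m-1}$ are disjoint. Indeed, they are minimal sets of $B^m$, so any two are equal or disjoint. Let $m'$ be the least period of the set $\Lambda$; it divides $m$. On $\Lambda$, the map $B^{m'}$ commutes with a minimal translation, so it is a translation by some $-2\pi\omega'$. Since $(m/m')\omega'\equiv\omega \pmod{\mathbb Z^r}$, the vector $\omega'$ is Diophantine with the same $\tau$. Replacing $m$ by $m'$ does not change $\mathcal R/\bar T$.

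Put $\Theta=\bigcup\Lambda_j$ and $\mu=\sum\mu_j$. Carry the coordinate $\varphi$ to $\Lambda_j$ by $B^j$, for $0\le j<m$. In these coordinates $B$ maps each component of $\Theta$ to the next by a translation. Let
$$L=\{(\rho,s):\rho\in\Theta,\ 0\le s\le T(\rho)\},\qquad \gamma(\rho,s)=\gamma_\rho(s).$$

Consider the Jacobi fields $Y_j=\partial\gamma/\partial\varphi_j$. A prime denotes the covariant derivative in $s$. Chords have unit speed, so $\langle Y_j',\dot\gamma\rangle=0$. Hence $\sigma_j=\langle Y_j,\dot\gamma\rangle$ is independent of $s$, and $\sigma=\sum\sigma_j\,d\varphi_j$ is the restriction of $\xi\,dq$ to $\Theta$. Differentiating $\gamma_\rho(T(\rho))=\pi_\Gamma B\rho$ gives
$$B^*\sigma=\sigma+dT.\tag{4}$$

It follows, by an argument of Herman, that $d\sigma=0$. Indeed, $d\sigma$ is invariant under a minimal translation, so it has constant coefficients, and it is exact.

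Define $A=A(\rho,s):\mathbb R^r\to\dot\gamma^\perp$ by $Aw=\sum w_j(Y_j-\sigma_j\dot\gamma)$. At every point of $L$,
$$\langle A'w,A\tilde w\rangle=\langle Aw,A'\tilde w\rangle,\qquad \ker A\cap\ker A'=0.\tag{5}$$
The first statement is the equation $d\sigma=0$. For the second, suppose $Aw=A'w=0$ at one point. Then the Jacobi field $Aw$ vanishes along the whole chord. At $s=0$, the vector $\sum w_jY_j$ is both tangent to $\Gamma$ and parallel to $\dot\gamma$, so it vanishes, as does $\sum w_jY_j'$. Thus $\sum w_j\,\partial\rho/\partial\varphi_j=0$, and $w=0$.

A function $v$ on $L$ has outgoing and incoming boundary values, both defined on $\Theta$:
$$v^+(\rho)=v(\rho,0),\qquad v^-(B\rho)=v(\rho,T(\rho)).$$

**Lemma 3 (transport).** *Let $p\ge\tau'$, $f\in C^p(L)$ and $h\in C^p(\Theta)$. Put*
$$e=\frac1{\bar T}\Big(\int_Lf\,ds\,d\mu+2\int_\Theta h\,d\mu\Big).\tag{6}$$
*Then the problem*
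$$2i\,\partial_sv=f-e,\qquad i(v^+-v^-)=h$$
*has a solution $v$, linear in $(f,h)$ and independent of $p$, with*
$$\|v\|_{C^{p-\tau'}}\le C(\|f\|_{C^p}+\|h\|_{C^p}).$$

*Proof.* Put $v=v^++\frac1{2i}\int_0^s(f-e)$. The jump condition becomes
$$v^+\circ B-v^+=G,\qquad G=-i\,h\circ B-\frac i2\int_0^T(f-e)\,ds,$$
and $\int G\,d\mu=0$ by (6). It suffices to solve
$$v^+(\varphi-2\pi\omega)-v^+(\varphi)=F(\varphi),\qquad F=\sum_{j=0}^{m-1}G\circ B^j,$$
on $\Lambda$, since $v^+$ is then determined successively on the other components.

The function $F$ has mean zero. By Jackson's approximation theorem, $F=\sum_{N=1,2,4,\dots}F_N$, where $F_N$ is a trigonometric polynomial of mean zero and degree at most $N$, and $\|F_N\|_\infty\le CN^{-p}\|F\|_{C^p}$.

The points $k\cdot\omega\bmod1$ with $|k|\le N$ are $\kappa(2N)^{-\tau}$-separated and include $0$. Hence
$$\sum_{0<|k|\le N}|e^{-2\pi ik\cdot\omega}-1|^{-2}\le CN^{2\tau}\sum_{j\ge1}j^{-2}.$$
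Solve the equation with right side $F_N$ by Fourier series. By Cauchy–Schwarz and Parseval, the solution $v_N$ of mean zero satisfies $\|v_N\|_\infty\le CN^{\tau-p}\|F\|_{C^p}$. Bernstein's inequality gives
$$\|v_N\|_{C^{p-\tau'}}\le CN^{p-\tau'}\|v_N\|_\infty\le CN^{\tau-\tau'}\|F\|_{C^p}.$$
Sum over $N$. ∎

## 3. The beams

### Tubes

Choose hyperplanes $\Pi_{\rho,s}\subset T_{\gamma_\rho(s)}X$, smooth in $(\rho,s)\in L$ and transversal to $\dot\gamma$. Near both ends of each chord, take them tangent to the level sets of $x_n=\operatorname{dist}(\cdot,\Gamma)$. To obtain them, interpolate between the covectors $dx_n$, $\dot\gamma^\flat$ and $-dx_n$, keeping them positive on $\dot\gamma$, and take kernels.

Let $\widetilde\exp$ be the exponential map of an auxiliary metric that equals $dx_n^2+g|_\Gamma$ near $\Gamma$. For small $\varepsilon$, put
$$U=\{(\rho,s,y):(\rho,s)\in L,\ y\in\Pi_{\rho,s},\ |y|\le\varepsilon\},\qquad x=\widetilde\exp_{\gamma_\rho(s)}\,y .$$
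The map $(\rho,s,y)\mapsto(x,\rho)\in X\times\Theta$ is a local diffeomorphism, and $x\in\Gamma$ exactly when $s=0$ or $s=T(\rho)$. So $(x,\varphi)$ are local coordinates on $U$, even if chords intersect themselves.

On $U$, the operators $\nabla,\Delta,\partial_\nu$ act in $x$ at fixed $\varphi$, and $\partial_j$ means $\partial/\partial\varphi_j$ at fixed $x$. We extend $\langle\cdot,\cdot\rangle$ complex bilinearly.

We identify $L$ with $\{y=0\}$ and write $f^0=f|_{y=0}$. Functions on $L$ are regarded as functions on $U$ independent of $y$. The points $(\rho,T(\rho),y)$ and $(B\rho,0,y)$ have the same $x$. So a function $f$ on $U$ has two boundary values on $U^+=U\cap\{s=0\}$:
$$f^+(\rho,y)=f(\rho,0,y),\qquad f^-(B\rho,y)=f(\rho,T(\rho),y).$$

### The phase

Define
$$\boxed{\ \psi=s+\langle\dot\gamma_\rho(s),y\rangle+i|y|^2\ }$$
and put
$$z_j=\partial_j\psi+\sigma_j,\qquad \eta=\langle\nabla\psi,\nabla\psi\rangle-1 .$$

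The law of reflection gives $\psi^-=\psi^++T\circ B^{-1}$. On $L$ we have $\nabla\psi=\dot\gamma$, so $\eta^0=0$. Differentiating $\psi(\gamma,\varphi)=s$ in $\varphi_j$ at fixed $s$ shows that $z_j^0=0$.

**Lemma 4 (division).** *If $\varepsilon$ is small, every $f\in C^p(U)$ with $p\ge1$ can be written*
$$f=f^0+\sum_jz_jf_j,$$
*where $f\mapsto f_j$ is linear and bounded from $C^p$ to $C^{p-1}$. The same holds on $U^+$. For $f=\eta$ we have $\eta_j^0=0$.*

*Proof.* Let $H$ be the Hessian of $\psi$ in $x$ at a point of $L$. Differentiate $\nabla\psi=\dot\gamma$ along $L$, first in $s$ and then in $\varphi$. This gives
$$H\dot\gamma=0,\qquad \sum w_j\nabla z_j=A'w-HAw\quad(w\in\mathbb C^r).$$

Suppose the last expression vanishes. Then $\langle HAw,A\bar w\rangle=\langle A'w,A\bar w\rangle$, which is real by (5). But $\operatorname{Im}H$, the Hessian of $|y|^2$, is positive definite on $\dot\gamma^\perp$. So $Aw=0$, hence $A'w=0$, and $w=0$ by (5).

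Thus the $\nabla z_j$ are linearly independent over $\mathbb C$ on $L$. They are orthogonal to $\dot\gamma$ because $z^0=0$. Therefore $z=Zy$, where
$$Z=\int_0^1\partial_yz(\rho,s,ty)\,dt:\ \Pi_{\rho,s}\otimes\mathbb C\to\mathbb C^r$$
is invertible for small $y$. The required formula is
$$f-f^0=\Big(\int_0^1\partial_yf(\rho,s,ty)\,dt\Big)Z^{-1}z .$$
Finally, $\nabla\eta=2H\dot\gamma=0$ on $L$, which gives $\eta_j^0=0$. ∎

### Superposition

Since $\sigma$ is closed, we can write $\sigma=\bar\sigma\cdot d\varphi+dS$ with $S\in C^\infty(\Theta,\mathbb R)$. By (4), the vector $\bar\sigma\in\mathbb R^r$ is the same on all components, and $S\circ B-S-T$ is locally constant.

Given $\lambda\ge1$, choose $k_\lambda\in\mathbb Z^r$ with $\beta=k_\lambda-\lambda\bar\sigma\in[0,1)^r$. Put
$$W=\exp i\big(k_\lambda\cdot\varphi+\lambda S+\lambda\psi\big).$$
Then
$$|W|=e^{-\lambda|y|^2},\qquad \partial_jW=i(\lambda z_j+\beta_j)W,\qquad W^+=e^{i\delta}W^-,\tag{7}$$
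where $\delta:\Theta\to[0,2\pi)$ is locally constant.

Let $b=i\big(\Delta\psi+\sum\partial_j\eta_j\big)^0$. Lemma 3 provides a bounded number $e_0$ and a function $v_0$, bounded in every $C^p(L)$, with
$$2i\,\partial_sv_0=b-e_0,\qquad i(v_0^+-v_0^-)=\delta .$$
Put $E_0=\lambda^2+\lambda e_0$. The second equation says that $(We^{v_0})^+=(We^{v_0})^-$.

Fix a smooth cutoff $\chi(|y|)$, equal to $1$ near $y=0$ and supported in $|y|<\varepsilon$. Let $U_x$ and $U_x^+$ be the fibres of $U$ and $U^+$ over $x$; on both, $\varphi$ is a local coordinate. For $f$ on $U$ and $h$ on $U^+$, define functions on $X$ and $\Gamma$ by
$$If(x)=\lambda^{r/2}\int_{U_x}We^{v_0}\chi f\,d\varphi,\qquad Jh(x)=\lambda^{r/2}\int_{U_x^+}We^{v_0}\chi h\,d\varphi .$$
Since $B$ preserves $d\varphi$, we have $If|_\Gamma=J(f^++f^-)$.

We write $\simeq$ for equality up to terms in which $\chi$ is differentiated. By (7), these terms are $O(e^{-c\lambda})$ in the supremum norm, uniformly for amplitudes bounded in $C^2$.

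**Lemma 5.** *There are linear operators $D,Q,Q'$, bounded from $C^p$ to $C^{p-2}$ for every $p\ge2$, such that for $f$ on $U$, $h$ on $U^+$ and $a$ on $L$,*
$$If\simeq I(f^0+\lambda^{-1}Df),\qquad Jh\simeq J(h^0+\lambda^{-1}Dh),\tag{8}$$
$$(\Delta-E_0)Ia\simeq I(-2i\lambda\,\partial_sa+Qa),\tag{9}$$
$$\partial_\nu Ia|_\Gamma\simeq J\big(i\lambda\sin\theta\,(a^+-a^-)+Q'a\big).\tag{10}$$

*Proof.* Put $\mathcal D_j=e^{-v_0}(i\partial_j-\beta_j)e^{v_0}$. By (7), integration by parts in $\varphi_j$ gives
$$\lambda I(z_jf)\simeq I(\mathcal D_jf),\tag{11}$$
and likewise for $J$. Lemma 4 now gives (8), with $Df=\sum\mathcal D_jf_j$.

Next, differentiate under the integral sign:
$$(\Delta-\lambda^2)Ia\simeq I\Big(\lambda^2\eta a+i\lambda(\Delta\psi)a-2i\lambda\langle\nabla\psi,\nabla a+a\nabla v_0\rangle+e^{-v_0}\Delta(e^{v_0}a)\Big).$$
By (11), we may replace $\lambda^2\eta a$ by $\lambda\sum\mathcal D_j(\eta_ja)$. The terms with a factor $\lambda$ then add up to $\lambda Pa$, where $Pa$ is a linear combination of $a$ and its first derivatives on $L$, with coefficients bounded in $C^\infty(U)$. Since $\eta_j=0$ and $\nabla\psi=\dot\gamma$ on $L$,
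$$(Pa)^0=-2i\,\partial_sa+(b-2i\,\partial_sv_0)a=-2i\,\partial_sa+e_0a .$$
Apply Lemma 4 to the coefficients of $P$. This gives $Pa=(Pa)^0+\sum z_jP_ja$, with operators $P_j$ of first order. By (11), formula (9) holds with
$$Qa=\sum\mathcal D_jP_ja+e^{-v_0}\Delta(e^{v_0}a).$$

Finally,
$$\partial_\nu Ia|_\Gamma\simeq\sum_\pm J\big(i\lambda a\,\partial_\nu\psi+a\,\partial_\nu v_0+\partial_\nu a\big)^\pm .$$
At $y=0$ we have $(\partial_\nu\psi)^\pm=\pm\sin\theta$. Applying (8) to the terms with a factor $\lambda$ gives (10). ∎

## 4. Two norm estimates

**Lemma 6.** *We have $\|If\|_{L^2(X)}\le C\|f\|_{C^n}$ and $\|Jh\|_{L^2(\Gamma)}\le C\|h\|_{C^n}$.*

*Proof.* Amplitudes supported away from $L$ contribute exponentially little. By a partition of unity, we may assume that $f$ is supported near one point of $L$, and that $\|f\|_{C^n}\le1$. Choose local coordinates $(x',x_n)$ on $X$ such that the chords cross the slices $x_n=\text{const}$ transversally. At a boundary point, let $\Gamma$ be one of the slices. It suffices to bound the $L^2$ norm on each slice uniformly; this also covers $J$.

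Fix a slice. The chord with parameter $\varphi$ crosses it at a point $x'=q(\varphi)$, with tangential momentum $\xi(\varphi)$. By transversality, $(q,\xi)$ smoothly determines the unit velocity, and hence the starting point $\rho$ of the chord. So, for two parameters $\varphi,\tilde\varphi$,
$$|\varphi-\tilde\varphi|\le C\big(|q-\tilde q|+|\xi-\tilde\xi|\big).$$

On the slice, $\psi$ is the sum of a real constant, $\xi\cdot x'$, and a smooth remainder $R=O(|x'-q|^2)$ with $\operatorname{Im}R\ge c|x'-q|^2$. Hence the beam $u_\varphi=We^{v_0}\chi f$ has the form
$$u_\varphi(x')=e^{i\lambda\xi\cdot x'}G_\varphi\big(\sqrt\lambda\,(x'-q)\big),$$
where $G_\varphi(t)$ and its derivatives of order at most $n$ are bounded by $Ce^{-c|t|^2}$. Rescale $x'$ by $\sqrt\lambda$ and integrate by parts $n$ times:
$$|(u_\varphi,u_{\tilde\varphi})_{L^2}|\le\frac{C\lambda^{-r/2}e^{-c\lambda|q-\tilde q|^2}}{(1+\sqrt\lambda\,|\xi-\tilde\xi|)^{n}}\le\frac{C\lambda^{-r/2}}{(1+\sqrt\lambda\,|\varphi-\tilde\varphi|)^{n}} .$$
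Since $n>r$, the integral over $\varphi$ and $\tilde\varphi$ is $O(\lambda^{-r})$, as required. ∎

**Lemma 7.** *For large $\lambda$, $\|I1\|_{L^2(X)}\ge c$.*

*Proof.* We first find a region free of caustics. Fix a chord. By (5), $A'(0)$ maps $\ker A(0)$ injectively into the orthogonal complement of the range of $A(0)$. Extend a basis $w_1,\dots,w_k$ of $\ker A(0)$ to a basis of $\mathbb R^r$. As $s\downarrow0$, the vectors $s^{-1}A(s)w_j$ for $j\le k$ and $A(s)w_j$ for $j>k$ converge to a basis of $\dot\gamma^\perp$. So $A(s)$ is invertible for small $s>0$, and $\gamma:L\to X$ is a local diffeomorphism there.

By Sard's theorem, the image of $\gamma$ contains a regular value in $X\setminus\Gamma$. Over a small ball $\Omega$ around it, $L$ consists of finitely many smooth sheets $x\mapsto l_j(x)$.

For $x\in\Omega$, the fibre $U_x$ meets $L$ exactly at the points $l_j(x)$, and does so transversally. Thus $|y|^2$ has nondegenerate minima on $U_x$ at these points. Equivalently, the symmetric matrix $Z_j=\partial_\varphi z(l_j(x))$ has positive definite imaginary part. Near $l_j(x)$, substitute $\varphi=\varphi(l_j(x))+t/\sqrt\lambda$. By (7) and dominated convergence,
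$$I1=\sum_jC_jF_j+o(1)$$
locally uniformly in $\Omega$, where
$$C_j=\int_{\mathbb R^r}e^{i\,t\cdot Z_jt/2}\,dt\ne0,\qquad F_j=(We^{v_0})\circ l_j .$$
The $C_j$ are smooth and independent of $\lambda$, and $c\le|F_j|\le C$. Since $\sigma+ds=\langle\dot\gamma,d\gamma\rangle$ on $L$,
$$\nabla F_j=\big(i\lambda\,\dot\gamma\circ l_j+O(1)\big)F_j .$$

The vectors $\dot\gamma(l_j(x))$ are distinct, because a tangent vector determines $(\rho,s)$ by flowing back to $\Gamma$. Take a nonzero $\zeta\in C_0^\infty(\Omega)$ with $0\le\zeta\le1$. One integration by parts shows that the cross terms in $\int\zeta\,|\sum C_jF_j|^2$ are $O(\lambda^{-1})$. The diagonal terms are bounded below. ∎

## 5. Proof of Proposition 2

Let $K$ range over a bounded subset of $C^\ell(\Gamma,\mathbb R)$; all bounds below are uniform in $K$. We view $K=K(x)$ as a function on $U^+$, so that $K^0=K\circ\pi_\Gamma$. Put $\ell_k=\ell-k(\tau'+2)$.

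**Step 1: iteration.** For $k=0,\dots,M$, we construct a function $a$ on $L$ and a number $E$ such that
$$(\Delta-E)Ia\simeq\lambda^{-k}If,\qquad(\partial_\nu-K)Ia|_\Gamma\simeq\lambda^{-k}Jh .$$
We require that $E-E_0$ be bounded, and that $\lambda(a-1)$, $f$ and $h$ be bounded in $C^{\ell_k}$.

For $k=0$, by Lemma 5, take
$$a=1,\qquad E=E_0,\qquad f=Q1,\qquad h=Q'1-2K .$$

Given stage $k$, put $\tilde a=a+\lambda^{-k-1}v$ and $\tilde E=E+\lambda^{-k}e$, with $v$ and $e$ to be chosen. Lemma 5 gives
$$\begin{aligned}
(\Delta-\tilde E)I\tilde a&\simeq\lambda^{-k}I\big(f^0-e-2i\,\partial_sv\big)+\lambda^{-k-1}I\tilde f,\\
(\partial_\nu-K)I\tilde a|_\Gamma&\simeq\lambda^{-k}J\big(h^0+i\sin\theta\,(v^+-v^-)\big)+\lambda^{-k-1}J\tilde h,
\end{aligned}\tag{12}$$
where
$$\begin{aligned}
\tilde f&=Df+Qv-(\tilde E-E_0)v-e\lambda(a-1),\\
\tilde h&=Dh+Q'v-K(v^++v^-).
\end{aligned}$$
Choose $(v,e)$ by Lemma 3, with data $(f^0,-h^0/\sin\theta)$. Then both terms of order $\lambda^{-k}$ in (12) vanish. The number $e$ is bounded, and $v$ is bounded in $C^{\ell_k-\tau'}$. So $\tilde f$ and $\tilde h$ are bounded in $C^{\ell_{k+1}}$, and we have reached stage $k+1$.

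**Step 2: the approximate eigenvalue.** Let $E_\lambda(K)$ be the value of $E$ at stage $M$. It is continuous in $K$, since each step uses only bounded linear and bilinear operations.

We have $E_\lambda(K)=E_0+e+O(\lambda^{-1})$, where $e$ comes from the first step. In the data for that step, $K$ appears only through the term $2K^0/\sin\theta$. By (6), $e$ equals $4\mathcal R(K)/\bar T$ plus a bounded number independent of $K$. This proves (2).

**Step 3: one more order on the boundary.** Use (12) once more, with $k=M$, $e=0$ and
$$v(\rho,s)=\Big(1-\frac s{T(\rho)}\Big)\frac{i\,h^0(\rho)}{\sin\theta(\rho)} .$$
This cancels the leading boundary term. Since $\ell_M\ge n+2$, all amplitudes in (12) are bounded in $C^n$, and so is $\lambda(\tilde a-1)$. Put $u=I\tilde a\in C^2(X)$ and $E=E_\lambda(K)$. For large $\lambda$, Lemmas 6 and 7 give the $L^2$ bounds
$$\|u\|\ge c,\qquad\|(\Delta-E)u\|\le C\lambda^{-M},\qquad\|(\partial_\nu-K)u\|_\Gamma\le C\lambda^{-M-1}.$$

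**Step 4: the distance to the spectrum.** Let $\varrho=\min\{1,\operatorname{dist}(E,\operatorname{Spec}\Delta_K)\}$. We may assume $\varrho>0$. Put $\phi=(\Delta_K-\bar E)^{-1}u$. Since $\Delta_K$ is self-adjoint, $\|\phi\|\le\|u\|/\varrho$. The identity
$$\|\nabla\phi\|^2+\int_\Gamma K|\phi|^2=\bar E\,\|\phi\|^2+(u,\phi)$$
and the trace inequality $\|\phi\|_\Gamma^2\le C\|\phi\|\,\|\phi\|_{H^1}$ give
$$\|\phi\|_\Gamma\le C\|\phi\|_{H^1}\le C\lambda\|u\|/\varrho .$$
By Green's formula,
$$\|u\|^2=\big((\Delta-E)u,\phi\big)-\big((\partial_\nu-K)u,\phi\big)_\Gamma\le C\lambda^{-M}\|u\|/\varrho .$$
Since $\|u\|\ge c$, we obtain $\varrho=O(\lambda^{-M})$. This is (3), and it completes the proofs of Proposition 2 and Theorem 1. ∎
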